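\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmin}{d^\ast_{\min}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title[Minimality of blow-ups under a measure constraint]{On the minimality of blow-ups\\ in optimization problems with measure constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bound, due to Mazzoleni, Tortone and Velichkov, on the dimension of the singular set in the heat conduction problem of Aguilera, Caffarelli and Spruck and in the volume-constrained Bernoulli problem. A projection identity shows that a small local change of the optimal set alters the heat flux and the Dirichlet energy by proportional amounts, up to a higher order error. Consequently, every blow-up at a singular point minimizes the Alt--Caffarelli functional, and the classical theory applies. No second variation of the cost is needed.
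\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the singular points of two free boundary problems in which the volume is prescribed: the heat conduction problem of Aguilera, Caffarelli and Spruck \cite{ACS} and the Bernoulli problem of Aguilera, Alt and Caffarelli \cite{AAC}. Mazzoleni, Tortone and Velichkov \cite{MTV} proved that, in both problems, these points form a set of codimension at least $d^\ast$, where $d^\ast\ge5$ is the critical dimension for stable one-phase cones.

The obstacle in the first problem is that the cost is not an energy minimized by the state function, so it cannot be estimated directly by a test function. For this reason, the proof in \cite{MTV} goes through second variations and the theory of stable solutions of \cite{BMMTV}. We show that test functions can be used after all, provided that one works in a small ball centered on the free boundary.

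\subsection{The critical dimensions}\label{sub:critical}
The Alt--Caffarelli functional in a ball $B\subset\R^d$ is
$$J(U,B):=\int_B|\nabla U|^2\,dx+|\{U>0\}\cap B|.$$
A \emph{global minimizer} is a non-negative $U\in H^1_{\rm loc}(\R^d)$ such that $J(U,B)\le J(z,B)$ whenever $B$ is a ball and $z-U\in H^1_0(B)$. We write $\dmin$ for the first dimension in which some non-zero $1$-homogeneous global minimizer is not of the form $(x\cdot\nu)_+$ with $|\nu|=1$. The number $d^\ast$ of \cite{BMMTV,MTV} is defined in the same way, with the larger class of global stable solutions in place of the minimizers (see Section \ref{sub:stable}). By \cite{CJK,JS,DJ,BMMTV},
$$5\le d^\ast\le\dmin\le7.$$
According to the recent preprint \cite{OAI}, $\dmin=7$, and the underlying classification also covers stable cones (see the survey \cite{FR}). We will not use the value of either dimension.

\subsection{The heat conduction problem}
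Fix a smooth bounded open set $D\subset\R^d$, $d\ge2$, a number $m\in(0,|D|)$ and smooth positive functions $\varphi,\phi$ on $\partial D$. We call an open set $\omega\subset D$ \emph{admissible} if $D\setminus\omega$ is compact. Its state functions $u_\omega,v_\omega\in H^1(D)$ are harmonic in $\omega$, vanish on $D\setminus\omega$, and have traces $\varphi$ and $\phi$ on $\partial D$. The cost is the weighted heat flux
$$\F(\omega):=\int_{\partial D}\phi\,\frac{\partial u_\omega}{\partial n}\,d\HH^{d-1}=\int_D\nabla u_\omega\cdot\nabla v_\omega\,dx,$$
and the problem is
\begin{equation}\label{e:heat}
\min\big\{\F(\omega)\ :\ \omega\text{ admissible},\ |\omega|=m\big\}.
\end{equation}
Our starting point, like that of \cite{MTV}, is the following result.

\begin{theo}[Aguilera--Caffarelli--Spruck \cite{ACS}]\label{t:ACS}
Problem \eqref{e:heat} has a solution $\Omega$ with the following properties, where $u:=u_\Omega$ and $v:=v_\Omega$.
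\begin{itemize}
\item[(H1)] $u,v$ are non-negative and locally Lipschitz in $D$, and $\Omega=\{u>0\}=\{v>0\}$.
\item[(H2)] For each $x_0\in\partial\Omega\cap D$ there are $\kappa,r_0\in(0,1)$ such that, for $r<r_0$,
$$|B_r(x_0)\setminus\Omega|\ge\kappa|B_r|\qquad\text{and}\qquad\sup_{B_r(x)}u\ge\kappa r\quad\text{for all }x\in\overline\Omega\cap B_{r_0}(x_0).$$
\item[(H3)] The ratio $v/u$ extends to a positive function $h\in C^{0,\alpha}_{\rm loc}(\overline\Omega\cap D)$, for some $\alpha\in(0,1)$.
\item[(H4)] Near each point of the reduced boundary $\Reg(\partial\Omega):=\partial^\ast\Omega\cap D$, the set $\Omega$ is a $C^\infty$ epigraph. The remainder $\Sing(\partial\Omega):=(\partial\Omega\cap D)\setminus\Reg(\partial\Omega)$ is $\HH^{d-1}$-negligible.
\end{itemize}
\end{theo}

Property (H3) is the Boundary Harnack Principle. It holds because $\Omega$ is non-tangentially accessible; a direct proof can be found in \cite{BH}.

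\subsection{The constrained Bernoulli problem}
For $D$ and $m$ as above and a non-negative $\varphi\in H^1(D)$, the second problem is
\begin{equation}\label{e:bern}
\min\Big\{\int_D|\nabla z|^2\,dx\ :\ z-\varphi\in H^1_0(D),\ |\{z>0\}|=m\Big\}.
\end{equation}

\begin{theo}[Aguilera--Alt--Caffarelli \cite{AAC}; see also {\cite[Chapter 11]{V}}]\label{t:AAC}
Let $u$ be any solution of \eqref{e:bern}. Then $\Omega:=\{u>0\}$ is open, $u$ is harmonic in $\Omega$, and {\rm(H1)--(H4)} hold with $v:=u$ and $h\equiv1$.
\end{theo}

\subsection{Main result}
The next statement contains Theorems 1.7 and 1.8 of \cite{MTV}.

\begin{theo}[Dimension of the singular set]\label{t:main}
Let $\Omega$ be as in Theorem \ref{t:ACS} or as in Theorem \ref{t:AAC}.
\begin{itemize}
\item[\rm(i)] If $d<\dmin$, then $\Sing(\partial\Omega)$ is empty.
\item[\rm(ii)] If $d\ge\dmin$, then $\HH^s(\Sing(\partial\Omega))=0$ for every $s>d-\dmin$.
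\end{itemize}
Since $d^\ast\le\dmin$, both assertions also hold with $d^\ast$ in place of $\dmin$.
\end{theo}

The proof rests on one estimate (Lemma \ref{l:compare}): if $x_0\in\partial\Omega\cap D$ and $\omega$ is \emph{any} open set which agrees with $\Omega$ outside $B_r(x_0)$, then
\begin{equation}\label{e:key}
\F(\omega)-\F(\Omega)=h(x_0)\int_D\big(|\nabla u_\omega|^2-|\nabla u|^2\big)\,dx+O(r^{d+\alpha}).
\end{equation}
Thus, at small scales, $\Omega$ is nearly optimal for the Dirichlet energy, and the blow-ups of $u$ are global minimizers. This replaces the second order expansion along volume-preserving flows, its passage to the limit, the double blow-up, the dimension reduction for stable solutions \cite{BMMTV} and the $\eps$-regularity theorem for systems \cite{flat}, all of which enter the proof in \cite{MTV}. Beyond Theorems \ref{t:ACS} and \ref{t:AAC}, we use only classical facts on the scalar problem without constraint, stated in Section \ref{sub:classical}.

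We are not aware of an earlier occurrence of \eqref{e:key}. The other ideas are known. The use of the Boundary Harnack Principle to obtain a scalar Bernoulli condition with H\"older datum goes back to \cite{ACS}; here it is applied to the cost itself. Restoring the volume by a distant deformation is a standard device (see \cite[Section 17.5]{Maggi}), also used in \cite{MTV}. For problem \eqref{e:bern}, almost-minimality at small scales and the minimality of the blow-ups are already known (see \cite{B,BL} and \cite[Chapter 11]{V}); we include this case because it takes only a few more lines. The limiting arguments of Section \ref{s:blowup} follow Alt--Caffarelli \cite{AC} and Federer's method as used by Weiss \cite{W}. They have counterparts in the theory of almost-minimizers \cite{DET,DS}, which we do not need.

\subsection{Plan of the paper}
In Section \ref{s:almost} we prove \eqref{e:key} and deduce an almost-minimality property of $u$. Section \ref{s:onephase} collects the facts on the one-phase problem. In Section \ref{s:blowup} we take blow-ups and prove Theorem \ref{t:main}.

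\subsection{Notations}
We write $B_r:=B_r(0)$ and, for $f,g\in H^1(D)$,
$$\sca fg:=\int_D\nabla f\cdot\nabla g\,dx,\qquad\|f\|:=\sca ff^{1/2}.$$
Sobolev functions are taken quasi-continuous. For an open set $\omega\subset D$, the space $H^1_0(\omega)$ consists of the elements of $H^1_0(D)$ that vanish quasi-everywhere on $D\setminus\omega$ (see \cite[Chapter 3]{HP}); the state functions vanish on $D\setminus\omega$ in the same sense. We denote by $P_\omega:H^1(D)\to H^1_0(\omega)$ the orthogonal projection, defined by
$$\sca{P_\omega f}g=\sca fg\qquad\text{for all }g\in H^1_0(\omega).$$

\section{Local perturbations of the optimal set}\label{s:almost}

From now on $\Omega,u,v,h$ are as in Theorem \ref{t:ACS} or Theorem \ref{t:AAC}, and $\partial\Omega\cap D\ne\emptyset$. We begin by fixing the vector field that will restore the volume.

By (H2), a small ball centered on $\partial\Omega\cap D$ meets both $\Omega$ and its complement in sets of positive measure. Hence $\HH^{d-1}(\partial\Omega\cap D)>0$ and, by (H4), there is a regular point. We choose $\xi\in C_c^\infty(D;\R^d)$, supported in a ball around this point in which $\partial\Omega$ is smooth, such that
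$$\xi\cdot n\ge0\quad\text{on }\partial\Omega\qquad\text{and}\qquad\int_\Omega\dive\xi\,dx=\int_{\partial\Omega}\xi\cdot n\,d\HH^{d-1}=1,$$
where $n$ is the outer normal. For small $|t|$, the map $\Phi_t:={\rm Id}+t\xi$ is a diffeomorphism of $D$, and
$$\sca{f\circ\Phi_t^{-1}}{g\circ\Phi_t^{-1}}=\int_DA_t\nabla f\cdot\nabla g\,dx,\qquad A_t:=(\det D\Phi_t)(D\Phi_t)^{-1}(D\Phi_t)^{-T}.$$
Here $A_t=I+tA'+O(t^2)$ with $A'=(\dive\xi)I-D\xi-D\xi^T$. Since $u$ and $v$ are harmonic in $\Omega$, there we have
$$A'\nabla u\cdot\nabla v=\dive\big((\nabla u\cdot\nabla v)\xi-(\xi\cdot\nabla u)\nabla v-(\xi\cdot\nabla v)\nabla u\big).$$
The divergence theorem and the Hopf lemma then give
\begin{equation}\label{e:Lambda}
\Lambda:=-\int_DA'\nabla u\cdot\nabla v\,dx=\int_{\partial\Omega}|\nabla u||\nabla v|\,\xi\cdot n\,d\HH^{d-1}>0.
\end{equation}
We set
$$q:=\sqrt{\Lambda/h}\qquad\text{and}\qquad\Gamma:=(\partial\Omega\cap D)\setminus\supp\xi,$$
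so that $q$ is positive and locally $\alpha$-H\"older, and $\Sing(\partial\Omega)\subset\Gamma$. The goal of this section is the following.

\begin{theo}[Almost-minimality]\label{t:almost}
For every $x_0\in\Gamma$ there is $C>0$ such that, for all small $r$ and all $z\in u+H^1_0(B_r(x_0))$,
\begin{equation}\label{e:almost}
\|u\|^2+q(x_0)^2|\{u>0\}|\le\|z\|^2+q(x_0)^2|\{z>0\}|+Cr^{d+\alpha}.
\end{equation}
\end{theo}

In the rest of the section $x_0=0\in\Gamma$ and $r$ is small; in particular, $B_r$ does not meet $\supp\xi$. The constants may depend on $\Omega,u,v,\xi,x_0$, but never on $r$ or on the competitor. In the two lemmas, $\Omega$ is the solution of \eqref{e:heat} and $\omega$ is any open set with $\omega\triangle\Omega\subset B_r$; such a set is admissible.

\begin{lemma}[Heat flux and Dirichlet energy]\label{l:compare}
We have
\begin{gather}
\|u_\omega-u\|+\|v_\omega-v\|\le Cr^{d/2},\label{e:close}\\
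\big|\F(\omega)-\F(\Omega)-h(0)\big(\|u_\omega\|^2-\|u\|^2\big)\big|\le Cr^{d+\alpha}.\label{e:compare}
\end{gather}
\end{lemma}

\begin{proof}
Take a smooth $\zeta$ with $\zeta=0$ in $B_r$, $\zeta=1$ outside $B_{2r}$ and $|\nabla\zeta|\le2/r$. We claim that every linear combination $f$ of $u$ and $v$ satisfies
\begin{equation}\label{e:proj}
\|P_\omega(\zeta f)\|\le Cr^{d/2-1}\sup_{B_{3r}}|f|.
\end{equation}
Let $g:=P_\omega(\zeta f)$. Since $\zeta g\in H^1_0(\Omega)$ and $f$ is orthogonal to $H^1_0(\Omega)$,
\begin{equation}\label{e:comm}
\|g\|^2=\sca{\zeta f}g-\sca f{\zeta g}=\int_{B_{2r}}\nabla\zeta\cdot(f\nabla g-g\nabla f)\,dx.
\end{equation}
As $f$ vanishes outside $\Omega$, we also have $\sca f{\chi^2f}=0$ for all $\chi\in C_c^\infty(B_{3r})$, which gives the Caccioppoli inequality
$$\|\nabla f\|_{L^2(B_{2r})}\le Cr^{d/2-1}\sup_{B_{3r}}|f|.$$
Next, let $M:=2\kappa^{-1/d}$. The function $g$ vanishes on $B_{Mr}\setminus(\Omega\cup B_r)$, a set of measure at least $|B_r|$ by (H2). The Poincar\'e inequality in $B_{Mr}$ therefore gives $\|g\|_{L^2(B_{2r})}\le Cr\|g\|$. Inserting these two bounds in \eqref{e:comm}, we obtain \eqref{e:proj}.

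The functions $\zeta u$ and $\zeta v$ vanish on $D\setminus\omega$ and have traces $\varphi$ and $\phi$. Hence
$$u_\omega=\zeta u-P_\omega(\zeta u),\qquad v_\omega=\zeta v-P_\omega(\zeta v).$$
These formulas and \eqref{e:proj} also hold for $\omega=\Omega$. Since $0\le u,v\le Cr$ in $B_{3r}$, subtraction gives \eqref{e:close}. Finally, let $w:=v-h(0)u$. By orthogonality,
$$\F(\omega)-h(0)\|u_\omega\|^2=\sca{u_\omega}{v_\omega-h(0)u_\omega}=\sca{\zeta u}{\zeta w}-\sca{P_\omega(\zeta u)}{P_\omega(\zeta w)}.$$
The first term on the right does not depend on $\omega$. In $\Omega$ we have $w=(h-h(0))u$, so $|w|\le Cr^{1+\alpha}$ in $B_{3r}$ by (H3). By \eqref{e:proj}, the second term is then at most $Cr^{d/2}\cdot r^{d/2+\alpha}$ in absolute value. Subtracting the same identity for $\Omega$, we get \eqref{e:compare}.
\end{proof}

We now restore the volume. If $E$ is measurable and $E\triangle\Omega\subset B_r$, then
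$$|\Phi_t(E)|-|E|=\int_\Omega(\det D\Phi_t-1)\,dx=t+O(t^2)$$
is a polynomial in $t$ which does not depend on $E$. Thus we can choose $t$ so that
\begin{equation}\label{e:t}
|\Phi_t(E)|=|\Omega|\qquad\text{and}\qquad t=|\Omega|-|E|+O(r^{2d})=O(r^d).
\end{equation}

\begin{lemma}[Removing the constraint]\label{l:volume}
We have $\F(\Omega)+\Lambda|\Omega|\le\F(\omega)+\Lambda|\omega|+Cr^{3d/2}$.
\end{lemma}

\begin{proof}
Take $t$ as in \eqref{e:t} with $E=\omega$, and set $\tilde u:=u_{\Phi_t(\omega)}\circ\Phi_t$ and $\tilde v:=v_{\Phi_t(\omega)}\circ\Phi_t$. Then $\tilde u-u_\omega$ and $\tilde v-v_\omega$ belong to $H^1_0(\omega)$, and
\begin{equation}\label{e:pull}
\int_DA_t\nabla\tilde u\cdot\nabla g\,dx=0\qquad\text{for all }g\in H^1_0(\omega).
\end{equation}
For $g=\tilde u-u_\omega$, this reads $\int_DA_t\nabla g\cdot\nabla g=\int_D(I-A_t)\nabla u_\omega\cdot\nabla g$, so $\|\tilde u-u_\omega\|\le C|t|$. For $g=\tilde v-v_\omega$, it gives $\F(\Phi_t(\omega))=\int_DA_t\nabla\tilde u\cdot\nabla v_\omega$. Moreover $\F(\omega)=\sca{\tilde u}{v_\omega}$, because $v_\omega$ is orthogonal to $\tilde u-u_\omega$. Using \eqref{e:close} and \eqref{e:Lambda}, we find
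$$\F(\Phi_t(\omega))-\F(\omega)=\int_D(A_t-I)\nabla\tilde u\cdot\nabla v_\omega\,dx=-\Lambda t+O\big(t^2+|t|r^{d/2}\big).$$
The set $\Phi_t(\omega)$ is admissible and has measure $m$, so $\F(\Omega)\le\F(\Phi_t(\omega))$. We conclude by \eqref{e:t}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:almost}]
Replacing $z$ by $z_+$, we may assume that $z\ge0$. We take a representative equal to $u$ outside $B_r$ and set $E:=\{z>0\}$, so that $E\triangle\Omega\subset B_r$.

Consider first problem \eqref{e:heat}. By the outer regularity of the Lebesgue measure, there is an open set $\omega$ with $E\subset\omega\subset\Omega\cup B_r$ and $|\omega|\le|E|+r^{d+1}$. Then $\omega\triangle\Omega\subset B_r$ and $z-u_\omega\in H^1_0(\omega)$, whence $\|u_\omega\|\le\|z\|$. Since $3d/2\ge d+\alpha$, Lemmas \ref{l:volume} and \ref{l:compare} give
$$0\le h(0)\big(\|z\|^2-\|u\|^2\big)+\Lambda\big(|E|-|\Omega|\big)+Cr^{d+\alpha}.$$
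Division by $h(0)$ yields \eqref{e:almost}.

For problem \eqref{e:bern}, take $t$ as in \eqref{e:t}. Then $z\circ\Phi_t^{-1}$ is a competitor and, as $z=u=v$ near $\supp\xi$,
$$\|u\|^2\le\|z\|^2+\int_D(A_t-I)\nabla u\cdot\nabla u\,dx=\|z\|^2+\Lambda\big(|E|-|\Omega|\big)+O(r^{2d}).$$
This gives \eqref{e:almost}, since $q^2\equiv\Lambda$ in this case.
\end{proof}

\section{Solutions of the one-phase Bernoulli problem}\label{s:onephase}

\subsection{Classical regularity results}\label{sub:classical}
Let $W\ge0$ be continuous in an open set and harmonic in $\{W>0\}$. We say that $W$ is a \emph{viscosity solution with datum $Q$} if the following holds: whenever $x$ is a free boundary point, $\psi\in C^2$, $\psi(x)=0$, $\nabla\psi(x)\ne0$ and $\psi_+\le W$ (resp.\ $\psi_+\ge W$) near $x$, we have $|\nabla\psi(x)|\le Q(x)$ (resp.\ $|\nabla\psi(x)|\ge Q(x)$).

For a global minimizer $U$, a point $y\in\partial\{U>0\}$ is \emph{regular} if, for some unit vector $\nu$, we have $\rho^{-1}U(y+\rho x)\to(x\cdot\nu)_+$ locally uniformly as $\rho\to0$. The other free boundary points form the set $\Sing(U)$.

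\begin{theo}[Alt--Caffarelli \cite{AC}, Weiss \cite{W}; see {\cite[Chapters 7--10]{V}}]\label{t:weiss}
A global minimizer $U$ is a viscosity solution with datum $1$. If $d<\dmin$, then $\Sing(U)=\emptyset$. If $d\ge\dmin$, then $\HH^s(\Sing(U))=0$ for all $s>d-\dmin$.
\end{theo}

\begin{theo}[De Silva {\cite[Theorem 1.1]{D}}]\label{t:flat}
There is $\eps=\eps(d,\alpha)\in(0,1)$ with the following property. Let $W$ be a viscosity solution in $B_1$ with datum $Q$, where $0\in\partial\{W>0\}$, $Q(0)=1$ and $[Q]_{C^{0,\alpha}(B_1)}\le\eps$. If, for some unit vector $\nu$,
\begin{equation}\label{e:flat}
(x\cdot\nu-\eps)_+\le W(x)\le(x\cdot\nu+\eps)_+\qquad\text{in }B_1,
\end{equation}
then, near the origin, $\{W>0\}$ is a $C^{1,\beta}$ epigraph for some $\beta>0$.
\end{theo}

\subsection{Comparison with stable solutions}\label{sub:stable}
This subsection only serves to match our statement with that of \cite{MTV}. Given $\eta\in C_c^\infty(\R^d;\R^d)$ with flow $\Psi_t$, write
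\begin{align*}
(\det D\Psi_t)(D\Psi_t)^{-1}(D\Psi_t)^{-T}&=I+tM_1+t^2M_2+O(t^3),\\
\det D\Psi_t&=1+tm_1+t^2m_2+O(t^3).
\end{align*}
For a Lipschitz function $U\ge0$, harmonic in $\{U>0\}$, let
\begin{align*}
\delta J[\eta]&:=\int(M_1\nabla U\cdot\nabla U+m_1),\\
\tfrac12\delta^2J[\eta]&:=\int(M_2\nabla U\cdot\nabla U+m_2)+\inf_g\int\big(|\nabla g|^2+2M_1\nabla U\cdot\nabla g\big),
\end{align*}
where the integrals are over $\{U>0\}$ and $g$ ranges in $C_c^\infty(\{U>0\})$. (The infimum is the term $-\int|\nabla(\delta U)|^2$ in the notation of \cite{BMMTV,MTV}.) Such a function, with $0\in\partial\{U>0\}$, is a \emph{global stable solution} if $\delta J[\eta]=0$ and $\delta^2J[\eta]\ge0$ for all $\eta$, and if it satisfies, uniformly at all scales, the two estimates in (H2) and the bound $\Delta U(B_R)\le CR^{d-1}$. We recall the proof of the following known fact.

\begin{prop}\label{p:dstar}
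Every non-zero $1$-homogeneous global minimizer $U$ is a global stable solution. In particular, $d^\ast\le\dmin$.
\end{prop}

\begin{proof}
The Lipschitz, density, non-degeneracy and Laplacian bounds are proved in \cite{AC}. For $\eta$ and $g$ as above and a large ball $B$, the function
$$t\mapsto J\big((U+tg)\circ\Psi_t^{-1},B\big)$$
has a minimum at $t=0$. In its Taylor expansion the coefficient of $t$ is $\delta J[\eta]$, and the infimum over $g$ of the coefficient of $t^2$ is $\frac12\delta^2J[\eta]$.
\end{proof}

\begin{remark}
Our argument bypasses the intermediate result \cite[Theorem 1.9]{MTV}, which extends the dimension bounds for stable cones \cite[Theorem 7.8]{BMMTV} to cones that are stable along mean-zero variations. For completeness we note that the idea used there, sending the correcting field to infinity, can be carried out by scaling alone. Fix $\theta\in C_c^\infty(\R^d\setminus\{0\};\R^d)$ with $\int_{\{U>0\}}\dive\theta=1$. As $\{U>0\}$ is a cone, $\theta_R:=R^{1-d}\theta(\cdot/R)$ has the same normalization. Given $\eta$, let $a:=\int_{\{U>0\}}\dive\eta$. For large $R$ the supports of $\eta$ and $\theta_R$ are disjoint, and the hypothesis gives $\delta J[\eta]=0$ and $\delta^2J[\eta-a\theta_R]\ge0$. Passing from $\eta$ to $\eta-a\theta_R$ changes the first integral in $\delta^2J$ by $O(R^{-d})$, and changes $M_1\nabla U$ by $O(R^{-d/2})$ in $L^2$. The infimum is minus the squared norm of an orthogonal projection of $M_1\nabla U$ in $L^2$. Letting $R\to\infty$, we get $\delta^2J[\eta]\ge0$, so $U$ is a global stable solution.
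\end{remark}

\section{On the singular set of the optimal shapes}\label{s:blowup}

\subsection{Blow-up analysis}
Let $x_0\in\Gamma$ and $r_k\to0^+$. By (H1), a subsequence of
$$u_k(x):=\frac{u(x_0+r_kx)}{q(x_0)\,r_k}$$
converges locally uniformly in $\R^d$ to some $U\ge0$, which we call a \emph{blow-up} at $x_0$. There is $L>0$ such that, in each ball, $U$ and all but finitely many $u_k$ are $L$-Lipschitz. By the non-degeneracy in (H2),
\begin{equation}\label{e:fb}
x_0+r_ky_k\in\partial\Omega\quad\text{and}\quad y_k\to y\qquad\Longrightarrow\qquad y\in\partial\{U>0\}.
\end{equation}
In particular, $0\in\partial\{U>0\}$.

\begin{lemma}\label{l:blowup}
Every blow-up at a point of $\Gamma$ is a global minimizer. Moreover, $u$ is a viscosity solution with datum $q$ in $D\setminus\supp\xi$.
\end{lemma}

\begin{proof}
Let $z\in U+H^1_0(B_R)$ and $R'>R$. Choose $\chi\in C_c^\infty(B_{R'};[0,1])$ equal to $1$ in $B_R$, and set $z_k:=\chi z+(1-\chi)u_k$. After rescaling, Theorem \ref{t:almost} gives
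$$J(u_k,B_{R'})\le J(z_k,B_{R'})+O(r_k^\alpha).$$
In $B_{R'}\setminus B_R$ we have $|\nabla z_k|\le L+|\nabla\chi||U-u_k|=L+o(1)$. Hence, by lower semicontinuity,
$$J(U,B_R)\le\liminf_{k\to\infty}J(u_k,B_{R'})\le J(z,B_R)+(L^2+1)|B_{R'}\setminus B_R|.$$
Letting $R'\downarrow R$ proves the first claim.

Suppose now that $\psi$ is a test function with $\psi_+\le u$ (resp.\ $\psi_+\ge u$) near $x_0\in\Gamma$, and let $p:=\nabla\psi(x_0)/q(x_0)$. A blow-up $U$ at $x_0$ satisfies $(p\cdot x)_+\le U$ (resp.\ $(p\cdot x)_+\ge U$). By Theorem \ref{t:weiss}, $|p|\le1$ (resp.\ $|p|\ge1$).
\end{proof}

\begin{lemma}\label{l:sing}
Let $u_k\to U$ be as above. If $x_k:=x_0+r_ky_k\in\Sing(\partial\Omega)$ and $y_k\to y$, then $y\in\Sing(U)$.
\end{lemma}

\begin{proof}
By \eqref{e:fb}, $y\in\partial\{U>0\}$. Suppose that $y$ is regular, with normal $\nu$. Take $\eps$ from Theorem \ref{t:flat} and $0<\sigma<\min\{\eps/2,\ \kappa\eps/(4q(x_0))\}$. For fixed $\rho>0$,
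$$W_k(x):=\frac{u(x_k+\rho r_kx)}{q(x_k)\,\rho r_k}\longrightarrow\frac{U(y+\rho x)}\rho\qquad\text{uniformly in }B_2.$$
We can thus fix $\rho$ so that $|W_k-(x\cdot\nu)_+|\le\sigma$ in $B_2$ for all large $k$. For such $k$, the function $W_k$ vanishes at each $x\in B_1$ with $x\cdot\nu\le-\eps/2$, since otherwise (H2) would give
$$\sigma\ge\sup_{B_{\eps/2}(x)}W_k\ge\frac{\kappa\eps}{2q(x_k)}>\sigma.$$
Therefore $W_k$ satisfies \eqref{e:flat}. Extend $q$ to an $\alpha$-H\"older function near $x_0$. By Lemma \ref{l:blowup}, $W_k$ is a viscosity solution in $B_1$ with datum $q(x_k+\rho r_k\,\cdot)/q(x_k)$, which equals $1$ at the origin and has H\"older seminorm $O(r_k^\alpha)$. By Theorem \ref{t:flat}, for large $k$ the set $\Omega$ is a $C^1$ epigraph near $x_k$. So $x_k$ belongs to the reduced boundary $\Reg(\partial\Omega)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
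Let $\Sigma:=\Sing(\partial\Omega)$ and recall that $\Sigma\subset\Gamma$.

(i) Suppose that $x_0\in\Sigma$, and let $U$ be a blow-up at $x_0$. By Lemmas \ref{l:blowup} and \ref{l:sing}, $U$ is a global minimizer with $0\in\Sing(U)$. Theorem \ref{t:weiss} then forces $d\ge\dmin$.

(ii) Suppose that $\HH^s(\Sigma)>0$ for some $s>d-\dmin\ge0$. By the density theorem for the Hausdorff content $\HH^s_\infty$ (see \cite[2.10.19]{F}), the quantity $r^{-s}\HH^s_\infty(\Sigma\cap B_r(x))$ has a positive upper limit as $r\to0$ at $\HH^s$-almost every $x\in\Sigma$. So there are $x_0\in\Sigma$, $c>0$ and $r_k\to0$ such that
$$\HH^s_\infty(\Sigma_k)\ge c,\qquad\text{where}\quad\Sigma_k:=B_1\cap\frac{\Sigma-x_0}{r_k}.$$
Along a subsequence, $u_k$ converges to a global minimizer $U$. By Theorem \ref{t:weiss}, $\Sing(U)$ is contained in an open set $G$ with $\HH^s_\infty(G)<c$. For each $k$ we can then pick $y_k\in\Sigma_k\setminus G$. A limit point of $(y_k)$ lies outside $G$, yet it belongs to $\Sing(U)$ by Lemma \ref{l:sing}. This contradiction proves (ii).

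The last assertion of the theorem follows from Proposition \ref{p:dstar}.\qed

\end{document}
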